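\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\HH{\mathbb H}

\begin{document}
\title{Integrable potentials on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomial potentials for which the motion of a particle on the hyperbolic plane has an additional rational first integral. Besides the axisymmetric potentials and the Neumann hierarchy there is exactly one further family. It consists of non-separable quartics. Their integral has degree four in the momenta, and we give it explicitly in hyperbolic space of any dimension. For rational potentials that grow at infinity, we show that any additional rational integral can be replaced by a polynomial one of degree two, unless the growth is of order four. In that case degree four suffices, and may be needed.
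\end{abstract}
\maketitle

\section{Introduction}

We ask for which potentials the motion of a particle on the hyperbolic plane, realized as a hyperboloid in Minkowski space, is integrable. Santoprete, Scheurle and Walcher \cite{SSW} reduced and discussed the potentials that depend on one linear form. These have an integral linear in the momenta. A second classical family separates in elliptic coordinates, and has a quadratic integral \cite{Bog,Woj}. One may expect that no other polynomial potential is integrable. We show that this fails for
\[
U=(x_3-x_1)(16x_3^3-9x_3)-6x_3^2 ,
\]
and that this quartic and two relatives are essentially the only exceptions (Theorem \ref{polynomial}). No bound is imposed on the degree of the potential or of the integral. For the much larger class of rational potentials that grow at infinity, we prove that integrability always comes from an integral of degree at most four in the momenta (Theorem \ref{rational}).

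Earlier work on surfaces of constant curvature gives necessary conditions for special classes of potentials, see Maciejewski, Szumi\'nski and Przybylska \cite{MSP}, or constructs integrals of prescribed degree, see Ballesteros et al.\ \cite{BBHM}. Systems with quartic integrals on the half-plane were found by Yehia and Hussein \cite{YH}. Others arise, by coupling constant metamorphosis, from the Euclidean potentials with terms $y^{-2}$ and $y^{-6}$ in Hietarinta's survey \cite{Hie}. We know of no earlier occurrence of the polynomial above, although we have not compared it with every specialization of the families in \cite{YH}. The closest classification theorems concern exponential and trigonometric potentials in flat space, and are due to Kozlov and Treshchev \cite{KT} and to Combot \cite{Com}.

Our approach rests on the fact that, near a generic point at infinity, a growing potential is a small perturbation of one with the parabolic symmetry discussed in \cite{SSW}. A rational integral then forces relations among the periods of a hyperelliptic curve. Such obstructions go back to Poincar\'e and Ziglin \cite{Zig}, and are combined with a scaling limit in \cite{Com}. The version we need is proved in the Appendix.

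\section{Preliminaries}

Let $\langle x,x'\rangle=x_1x_1'+x_2x_2'-x_3x_3'$. The hyperbolic plane $\HH^2$ is the real sheet $x_3>0$ of the quadric $Q=\{x\in\C^3:\langle x,x\rangle=-1\}$. Put $T=\langle\dot x,\dot x\rangle$. The Hamiltonian $H=\frac12T+U(x)$ gives the equation of motion
\begin{equation}\label{motion}
\ddot x=Tx-\nabla U-\langle x,\nabla U\rangle x ,
\end{equation}
where $\nabla$ is the Lorentz gradient \cite{SSW}. The Lorentz cross product $L=x\times\dot x$ satisfies $\langle L,L\rangle=T$.

Potentials will be rational functions on $Q$, with real or complex coefficients. A first integral is \emph{additional} if it is functionally independent of $H$. We call $U$ \emph{integrable} if there is an additional first integral which is a rational function on $TQ$. For polynomial potentials this includes the classical notion of polynomial integrability.

\begin{lemma}\label{smooth}
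Let $U$ be a polynomial. A first integral which is polynomial in the momenta, with smooth coefficients on a disc in $\HH^2$, is a polynomial in $x$, $\dot x$ and $1/T$.
\end{lemma}

\begin{proof}
The homogeneous parts $I_j$ of the integral satisfy $\{I_j,T/2\}=-\{I_{j+2},U\}$. Call a function finite if it lies in a finite dimensional space that is stable under infinitesimal isometries. The potential is finite, and so are brackets of finite functions. The operator $\{\cdot,T\}$ is equivariant, and its kernel in degree $j$ is the finite dimensional space of Killing tensors. By descending induction every $I_j$ is finite.

Identify the unit tangent bundle with the Lorentz group. A finite function is locally a matrix coefficient of a finite dimensional representation of $\mathfrak{sl}_2$. Hence $I_j$ lifts to a polynomial on $SL_2$, which is even because $I_j$ is single valued on the fibres. Thus $I_j$ is a polynomial in $x,\dot x$ on $T=1$. The assertion follows from $I_j(x,c\dot x)=c^jI_j(x,\dot x)$ for real $c\ne0$.
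\end{proof}

We recall the two classical families. For a self-adjoint operator $S$ on $\C^3$, with adjugate $\operatorname{adj}S$, define
\begin{gather*}
e_1=\langle Sx,x\rangle+\operatorname{tr}S,\qquad e_2=-\langle(\operatorname{adj}S)x,x\rangle,\\
h_{-1}=0,\qquad h_0=1,\qquad h_j=e_1h_{j-1}-e_2h_{j-2}.
\end{gather*}
The linear combinations of the $h_j$ form the \emph{Neumann hierarchy} of $S$.

\begin{lemma}\label{classical}
{\em (a)} A potential that depends only on $\langle b,x\rangle$, $b\neq0$, has the additional integral $\langle b,L\rangle$.

\noindent{\em (b)} If $S$ is not scalar, then $\sum c_jh_j$ has the additional integral $\frac12\langle SL,L\rangle+e_2\sum c_jh_{j-1}$.
\end{lemma}

\begin{proof}
Part (a) is Noether's theorem. If $S$ has distinct eigenvalues, the roots $t_1,t_2$ of $t^2-e_1t+e_2$ are elliptic coordinates, and $h_j=(t_1^{j+1}-t_2^{j+1})/(t_1-t_2)$. The expression in (b) is then the separation constant \cite{Bog,Woj}. Its conservation is a polynomial identity in $S$, so it holds for all $S$.
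\end{proof}

Next we introduce coordinates at infinity. The half-plane coordinates are given by
\[
x_3-x_1=1/Y,\qquad x_2=X/Y,\qquad x_3+x_1=(X^2+Y^2)/Y,
\]
and the metric is $(dX^2+dY^2)/Y^2$. A nonzero rational potential has an expansion
\[
U=f(X)\,Y^{-k}+O(Y^{1-k}),\qquad f\ne0 .
\]
We call $k$ the \emph{degree} and $f$ the \emph{leading form} of $U$. Complex rotations apply one M\"obius transformation to both $X+iY$ and $X-iY$, and $f(z)(d/dz)^k$ transforms as a tensor. Thus $f$ has an order at each point of the Riemann sphere, and the orders add up to $2k$. If there are no poles, we view $f$ as a binary form of degree $2k$.

For a polynomial on $Q$, the number $k$ is the least degree of a representative, and every nonzero binary form of degree $2k$ occurs as a leading form. The binary quadratic that belongs to $\langle b,x\rangle$ has a double root exactly when $\langle b,b\rangle=0$.

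Let $k\ge1$ and $n=k+2$. Choose a generic real point $z_0$ and a local solution of
\[
\phi'^{\,k}=-2f(\phi),\qquad \phi(0)=z_0 .
\]
Define \emph{adapted coordinates} $(\xi,\eta)$ by $X\pm iY=\phi(\xi\pm i\eta)$. The metric becomes $\lambda\,(d\xi^2+d\eta^2)$, with
\begin{equation}\label{lambda}
\lambda=\frac{-4\,\phi'(\xi+i\eta)\,\phi'(\xi-i\eta)}{\bigl(\phi(\xi+i\eta)-\phi(\xi-i\eta)\bigr)^2}
=\eta^{-2}+\lambda_0(\xi)+\lambda_2(\xi)\eta^2+\lambda_4(\xi)\eta^4+\cdots .
\end{equation}

\begin{lemma}\label{metric}
{\em (a)} One has $\lambda_0=(\phi''/\phi')^2-\frac23\phi'''/\phi'$ and
\[
10\lambda_2=6\lambda_0^2-\lambda_0'',\qquad
28\lambda_4=30\lambda_0\lambda_2-10\lambda_0^3-\bigl(\lambda_2-\tfrac12\lambda_0^2\bigr)'' .
\]
{\em (b)} Write $\phi'^{\,2}=q(\phi)$. If $\lambda_2$ is constant, then $q$ is a polynomial of degree at most four.
\end{lemma}

\begin{proof}
The formula for $\lambda_0$ follows by Taylor expansion. The other two are the coefficients of $\eta^2$ and $\eta^4$ in the curvature equation $\Delta\log\lambda=2\lambda$. In the variable $z=\phi(\xi)$ we obtain
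\[
\lambda_0=\frac{q_z^2}{4q}-\frac{q_{zz}}3,\qquad 60\lambda_2=q_{zz}^2-2q_zq_{zzz}+2q\,q_{zzzz}.
\]
Therefore $30\,d\lambda_2/dz=q\,d^5q/dz^5$, which proves (b).
\end{proof}

Let $p,p_\eta$ be the momenta conjugate to $\xi,\eta$, and put $E=2H$. Then
\begin{equation}\label{level}
p^2+p_\eta^2=W:=\lambda\,(E-2U)=\sum_{j\ge-n}w_j\eta^j,\qquad w_{-n}=1 ,
\end{equation}
where the $w_j$ are holomorphic in $\xi$ and affine in $E$. After a change of time the motion on \eqref{level} is
\begin{equation}\label{flow}
\dot\xi=2p,\qquad\dot\eta=2p_\eta,\qquad\dot p=W_\xi,\qquad\dot p_\eta=W_\eta .
\end{equation}
For series of this kind, a subscript $j$ denotes the coefficient of $\eta^j$, a superscript $[l]$ denotes the coefficient of $E^l$, and a prime denotes $\partial_\xi$.

Our main tool says that, in an integrable system, an approximate integral can fail to be exact in only one way. Its proof is given in the Appendix.

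\begin{proposition}\label{tool}
Let $U$ be integrable, of degree $k\ge1$. Let
\[
G=p^2+A\quad(\delta=2)\qquad\text{or}\qquad G=p^4+Ap^2+Bp\,p_\eta+C\quad(\delta=4),
\]
where $A,B,C$ are holomorphic near $\xi=\eta=0$ and are polynomials in $E$ of degrees at most $1,1,2$. Assume that $\dot G=pR$ along \eqref{flow}, with a convergent series
\[
R=\sum_{j>-n,\ j\neq0}\ \sum_{0\le l\le\delta/2}R_j^{[l]}(\xi)\,E^l\eta^j .
\]
{\em (a)} Then $R_j=0$ for all $j<0$.

\noindent{\em (b)} Give $E^l\eta^j$ the weight $j-kl$. If $R\ne0$, then $k=4$, and the part of $R$ of lowest weight is a single term $R_2^{[l]}E^l\eta^2$.
\end{proposition}

\section{Integrable potentials}

For vectors $a\ne0$ and $b$ with $\langle a,a\rangle=0$ and $\langle b,b\rangle\ne0$ we set
\[
u=\langle a,x\rangle,\qquad v=\langle b,x\rangle,\qquad\kappa=\langle a,b\rangle,\qquad\mu=\langle b,b\rangle ,
\]
and define the \emph{exceptional quartic}
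\begin{equation}\label{exc}
U_{a,b}=16\,uv^3+9\mu\,uv+6\kappa\,v^2 .
\end{equation}
The aim of this section is to prove the following two theorems.

\begin{theorem}\label{polynomial}
A polynomial potential is integrable if and only if, up to an additive constant, it is
\begin{enumerate}
\item[(i)] a polynomial in one linear form, or
\item[(ii)] a member of a Neumann hierarchy, or
\item[(iii)] an exceptional quartic.
\end{enumerate}
For a real potential the linear form, the operator $S$, or the vectors $a,b$ can be chosen real. In case {\em (iii)} the least degree of an additional integral that is polynomial in the momenta is four.
\end{theorem}

\begin{theorem}\label{rational}
Let $U$ be an integrable rational potential of degree $k\ge1$. Then there is an additional integral which is polynomial in the momenta, with analytic coefficients on a nonempty open subset of $\HH^2$. Its degree in the momenta is at most two if $k\ne4$, and at most four if $k=4$.
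\end{theorem}

\subsection{The exceptional quartics}
Formulas \eqref{motion} and \eqref{exc} make sense on hyperbolic space $\HH^d\subset\mathbb R^{d,1}$ for every $d\ge2$. In the manner of \cite{SSW} we compute with the invariants $u,v,\dot u,\dot v,T$, so the dimension plays no role. Put
\[
N_1=Tu^2-\dot u^2,\qquad N_2=T(uv+\kappa)-\dot u\dot v,\qquad N_3=T(v^2+\mu)-\dot v^2 ,
\]
and let $M$ be the Gram determinant of $x,\dot x,a,b$. The quotients $N_i/T$ are the inner products of the components of $a$ and $b$ orthogonal to $x$ and $\dot x$. Hence $TM=N_2^2-N_1N_3$. For $d=2$ one has
\begin{equation}\label{plane}
M=0,\qquad N_2=\langle a,L\rangle\langle b,L\rangle,\qquad N_3=\langle b,L\rangle^2 .
\end{equation}

\begin{proposition}\label{quartic}
Let $U=U_{a,b}$ and $g=4v^4+\frac92\mu v^2$.

\noindent{\em (a)} On $\HH^d$ the function
\[
F=4N_2N_3-T(\mu N_2+2\kappa N_3)-8gM+c_1N_1+c_2N_2+c_3N_3+c_0
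\]
is a first integral, where
\begin{align*}
c_1&=\mu g,\qquad c_2=4\kappa g-3\mu U,\qquad c_3=16\kappa uv^3-36\mu u^2v^2-\tfrac{27}2\mu^2u^2,\\
c_0&=36\mu^2u^3v^3(4v^2+3\mu)-8\kappa\mu u^2v^4(40v^2+27\mu)\\
&\qquad+4\kappa^2uv^3(16v^4-36\mu v^2-27\mu^2)+32\kappa^3v^6 .
\end{align*}
{\em (b)} For $d=2$ this integral is additional, and every first integral that is polynomial in the momenta is a polynomial in $H$ and $F$.

\noindent{\em (c)} For real $a,b$ with $\kappa\ne0$, the system on $\HH^d$ is Liouville integrable for every $d\ge2$.
\end{proposition}

\begin{proof}
(a) Since $\ddot x$ lies in the span of $x,a,b$, the product $x\wedge\dot x\wedge a\wedge b$ is constant, and so is $M$. From \eqref{motion} we have $\dot T=-2\dot U$ and
\[
\ddot u=Tu-u^2U_u-(uv+\kappa)U_v,\qquad \ddot v=Tv-(uv+\kappa)U_u-(v^2+\mu)U_v .
\]
With $\omega_1=u^2\dot v-(uv+\kappa)\dot u$ and $\omega_2=(uv+\kappa)\dot v-(v^2+\mu)\dot u$ this gives
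\[
\dot N_1=-2U_v\omega_1,\qquad\dot N_2=U_u\omega_1-U_v\omega_2,\qquad\dot N_3=2U_u\omega_2 .
\]
The definitions also give
\[
T\omega_1=N_1\dot v-N_2\dot u,\qquad T\omega_2=N_2\dot v-N_3\dot u,\qquad N_2\omega_2=N_3\omega_1+M\dot v .
\]
Note that $U_u=dg/dv$. By these relations the derivative of $4N_2N_3-T(\mu N_2+2\kappa N_3)$ equals
\[
8\dot gM-\mu\dot gN_1+(3\mu\dot U-4\kappa\dot g)N_2+\Omega N_3,
\]
where
\begin{align*}
\Omega&=12U_u\omega_1-4U_v\omega_2+4\kappa\dot U-(\mu U_v-4\kappa U_u)\dot u\\
&=(72\mu uv^2+27\mu^2u-16\kappa v^3)\dot u+(72\mu u^2v-48\kappa uv^2)\dot v=-\dot c_3 .
\end{align*}
Therefore $\dot F=c_1\dot N_1+c_2\dot N_2+c_3\dot N_3+\dot c_0=m_1\omega_1+m_2\omega_2+\dot c_0$, with $m_1=c_2U_u-2c_1U_v$ and $m_2=2c_3U_u-c_2U_v$. Explicitly,
\begin{align*}
m_1&=-\mu u(1152v^6+1368\mu v^4+324\mu^2v^2)+\kappa(256v^7+48\mu v^5-108\mu^2v^3),\\
m_2&=\mu u^2(1152v^5+648\mu v^3)-\kappa u(256v^6-720\mu v^4-324\mu^2v^2)-192\kappa^2v^5 .
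\end{align*}
Multiplying out, one finds
\[
(uv+\kappa)m_1+(v^2+\mu)m_2=\partial_uc_0,\qquad u^2m_1+(uv+\kappa)m_2=-\partial_vc_0 .
\]
Thus $\dot F=0$.

(b) By \eqref{plane}, the leading term of $F$ in the momenta is congruent to $4\langle a,L\rangle\langle b,L\rangle^3$ modulo $T$. So $F$ is additional.

Let $I$ be any polynomial integral. Its leading term is a Killing tensor, hence a homogeneous polynomial $\Phi(L)$, see \cite{Tho}. Write $\Phi=T^r\Phi_1$ with $\Phi_1$ not divisible by $T$. By Lemma \ref{smooth} we may restrict $I$ to the real form $x_1,x_2\in i\mathbb R$, $x_3\in\mathbb R$ of $Q$, which is a sphere. The bracket $\{\Phi,U\}$ is a derivative along geodesics. Averaging over great circles therefore gives $\{\Phi,\bar U\}=0$, where $\bar U$ is the average of $U$.

Averaging sends a spherical harmonic of degree $j$ to its value at the pole of the circle, times the value at $0$ of the $j$th Legendre polynomial. For $j=4$ this factor is $3/8$. Hence $\bar U=\Psi(L)/T^2$, with a quartic form $\Psi\equiv6\langle a,L\rangle\langle b,L\rangle^3$ modulo $T$, and $\{\Phi_1,\Psi\}=0$.

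On the cone $\langle L,L\rangle=0$, which is $\C^2/\pm1$, the bracket is a multiple of the Jacobian of binary forms. So $\Phi_1^4$ is proportional to $\Psi^{\deg\Phi_1}$ there. The binary form $\Psi$ has a root of multiplicity three, whence $\deg\Phi_1=4j$ and $\Phi_1$ is proportional to $\Psi^j$ modulo $T$. Subtracting a suitable multiple of $H^rF^j$ from $I$ now lowers the degree or raises $r$. The assertion follows by induction.

(c) Let $d\ge3$. The orthogonal complement of $a,b$ is Euclidean. Choose orthonormal coordinates $y_1,\dots,y_{d-1}$ on it. The functions
\[
\ell_j=\sum_{r<s\le j}(y_r\dot y_s-y_s\dot y_r)^2,\qquad2\le j\le d-1,
\]
commute with each other and with the $O(d-1)$-invariants $H$ and $F$. Moreover $M=-\kappa^2\ell_{d-1}$. The functions $T,N_1,N_2,N_3$ are algebraically independent. The leading terms of $H$ and $F$ do not involve $N_1$, whereas $M$ does. Hence $H,F,M$ are independent. Finally, for $2\le j<d-1$, rotation in the $(y_j,y_{j+1})$-plane changes $\ell_j$ and none of the other functions. Thus we have $d$ independent integrals in involution.
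\end{proof}

\begin{example}
Up to isometries and constant factors there are three real exceptional quartics on $\HH^2$:
\begin{align*}
&(x_3-x_1)(16x_3^3-9x_3)-6x_3^2&&(\mu<0),\\
&(x_3+x_1)(16x_1^3+9x_1)+6x_1^2&&(\mu>0,\ \kappa\ne0),\\
&(x_2-x_3)(16x_1^3+9x_1)&&(\mu>0,\ \kappa=0).
\end{align*}
Since $x_3-x_1>1/(2x_3)$ on $\HH^2$, the first one exceeds $2x_3^2-\frac92$. Its energy levels are therefore compact, and its regular motions lie on Liouville tori. The family has no real counterpart on the sphere, because it requires a null vector.
\end{example}

\subsection{Degree different from four}
From now on $U$ is an integrable rational potential of degree $k\ge1$, written in adapted coordinates.

\begin{proposition}\label{generic}
{\em (a)} For $j<0$ the coefficient $w_j$ does not depend on $\xi$.

\noindent{\em (b)} If $k\ne4$, the same holds for all $j\neq0$. In this case $p^2-w_0$ is an additional integral of degree at most two in the momenta, the $\lambda_j$ with $j\ne0$ are constant, and $\phi'^{\,2}$ is a polynomial of degree at most four in $\phi$.
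\end{proposition}

\begin{proof}
Apply Proposition \ref{tool} to $G=p^2-w_0$, for which $R=2(W_\xi-w_0')$. This gives (a), and $R=0$ for $k\ne4$. The function $G$ is not constant on energy levels, and it has degree at most two because $w_0$ is affine in $E=2H$. The remaining assertions follow from $w_j^{[1]}=\lambda_j$ and Lemma \ref{metric}(b).
\end{proof}

\subsection{Degree four}
Let $k=4$, so $n=6$. We look for an integral $G=p^4+Ap^2+Bp\,p_\eta+C$. The equations below are the usual ones for a quartic integral at fixed energy, compare Hall \cite{Hall}. By Proposition \ref{generic}(a), $W_\xi$ is holomorphic at $\eta=0$. The Cauchy--Kovalevskaya theorem therefore provides a holomorphic solution of
\begin{equation}\label{cauchy}
B_\eta=A_\xi+2W_\xi,\qquad A_\eta=-B_\xi,\qquad 2C_\eta=-BW_\xi
\end{equation}
with $B_0=0$ and $A_0=\alpha-2w_0$. Here $\alpha=\alpha_0+\alpha_1E$, with constants that will be chosen later. Note that $B$ does not depend on them. Differentiating $G$ along \eqref{flow} and using $p_\eta^2=W-p^2$, we obtain
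\[
\dot G=pR,\qquad R=2AW_\xi+BW_\eta+2WB_\eta+2C_\xi .
\]
We choose $C_0$ so that $R_0=0$. The functions $A,B,C$ have degrees at most $1,1,2$ in $E$. Thus $G$ has degree at most four in the momenta, and it is not constant on energy levels. To prove Theorem \ref{rational} it remains to achieve $R=0$.

From \eqref{cauchy} we have $B_1=A_1=A_2=0$ and, for $j\ge1$,
\begin{equation}\label{rec}
A_j=-\frac1jB_{j-1}',\qquad 2w_j'=(j+1)B_{j+1}+\frac1jB_{j-1}'' .
\end{equation}
For $j\ne0$ the coefficients of $R$ are
\begin{equation}\label{Rj}
R_j=2\sum_iA_iw_{j-i}'+\sum_i(j+1+i)B_iw_{j+1-i}-\frac1j\Bigl(\sum_iB_iw_{j-1-i}'\Bigr)' .
\end{equation}
In particular $R=O(\eta^{-5})$, so Proposition \ref{tool} applies, and $R_j=0$ for $j\le0$. As $R_{-5}=-2B_2$, we get $B_2=0$. Put $\theta=-w_{-4}/2$, which is a constant. Then $R_{-2}=0$ reads
\begin{equation}\label{B5}
4B_5+3w_{-5}B_4=4\theta B_3 .
\end{equation}

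\begin{lemma}\label{octic}
The leading form $f$ is a binary octic. Either it is a square, or its roots have the multiplicities $(3,3,2)$ or $(5,3)$.
\end{lemma}

\begin{proof}
Since $\lambda$ is even in $\eta$, the function $B^{[1]}$ is odd. Hence \eqref{B5} gives $B_5^{[1]}=\theta B_3^{[1]}$. By \eqref{rec} this means
\begin{equation}\label{ode}
\lambda_4-\tfrac1{12}\lambda_2''=\tfrac53\theta\lambda_2+\text{const}.
\end{equation}
Both sides are algebraic functions of $z=\phi(\xi)$, so the identity persists under analytic continuation.

Suppose that $f$ has order $m<0$ or $m=1$ at some point, which a M\"obius transformation moves to $z=0$. After a shift of $\xi$ we have a convergent Puiseux expansion $\phi\sim c\,\xi^N$, with $N=4/(4-m)$. Put $\beta=(N^2-1)/3$. Lemma \ref{metric}(a) gives the leading terms
\[
\lambda_0\sim\beta\xi^{-2},\qquad\lambda_2\sim\tfrac35\beta(\beta-1)\xi^{-4},\qquad\lambda_4\sim\tfrac17\beta(\beta-1)(2\beta-3)\xi^{-6}.
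\]
The coefficient of $\xi^{-6}$ on the left of \eqref{ode} is $\frac27\beta(\beta-1)(\beta-5)$, and it must vanish. Thus $N\in\{1,2,4\}$, whereas $0<N<1$ or $N=4/3$.

So $f$ has neither poles nor simple zeros. The only partitions of $8$ with an odd part and no part equal to $1$ are $(3,3,2)$ and $(5,3)$.
\end{proof}

\begin{proposition}\label{four}
For suitable $\alpha_0,\alpha_1$ one has $R=0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $f$ is a square.} Then $-\frac12\phi'^{\,2}$ is the leading form of a potential $\langle Sx,x\rangle$. This potential is integrable by Lemma \ref{classical}, and it has the same adapted coordinates as $U$. Applying Proposition \ref{generic}(b) to it, we see that $\lambda_j$ is constant for $j\ne0$. Therefore $B^{[1]}=0$, $A^{[1]}=\alpha_1-2\lambda_0$ and $R^{[2]}=0$. For $j\ge1$, formulas \eqref{rec} and \eqref{Rj} give
\begin{equation}\label{linear}
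R_j^{[1]}=(2j+4)B_{j+3}+(j+1)\alpha_1B_{j+1}+\frac1j\mathcal DB_{j-1}+\sum_{i<j}(j+1+i)\lambda_{j+1-i}B_i ,
\end{equation}
where $\mathcal D=(\alpha_1-2\lambda_0)\partial_\xi^2-3\lambda_0'\partial_\xi-\lambda_0''$.

The term of $R$ with the lowest possible weight is $R_1^{[1]}E\eta=6B_4E\eta$. It vanishes by Proposition \ref{tool}(b). Hence $B_4=0$, and $B_5=\theta B_3$ by \eqref{B5}. We choose $\alpha_1=-8\theta/3$, so that
\[
R_2^{[1]}=8B_5+3\alpha_1B_3=0 .
\]
If $R\ne0$, its lowest part must now be $R_2^{[0]}\eta^2$, of weight $2$. In any case, $R_j^{[1]}=0$ for $j\le6$. For $j=3$ and $j=5$ this gives $B_6=B_8=0$. For $j=4$ and $j=6$ it gives, modulo constant multiples of $B_3$,
\[
12B_7+\tfrac14\mathcal DB_3\equiv0,\qquad16B_9-\tfrac{56}3\theta B_7+\tfrac16\theta\,\mathcal DB_3\equiv0 .
\]
Thus $3B_9\equiv5\theta B_7$. On the other hand, \eqref{Rj} yields
\[
R_2^{[0]}=3\alpha_0B_3+8w_{-2}^{[0]}B_5-20\theta B_7+12B_9 .
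\]
This is $(3\alpha_0+\text{const})B_3$, and we choose $\alpha_0$ so that it vanishes. Then $R_2=0$, and $R=0$ by Proposition \ref{tool}(b).

\medskip
\emph{Case 2: $f$ is not a square.} We take $\alpha=0$ and make two preliminary observations.

First, the factor $\lambda$ is unchanged when $\phi$ is composed with a M\"obius transformation. By Lemma \ref{octic} we may assume that $f$ is a multiple of $z^3$ or of $z^3(z-1)^2$. Up to an affine change of $\xi$, we then have $\phi=\xi^4$ or $\phi=\wp^2$, where $\wp'^{\,2}=4\wp^3-4\wp$ and $\wp(i\xi)=-\wp(\xi)$. In both cases $\phi(s)-\phi(t)$ is a product of functions of the single arguments $s$, $t$, $s\pm t$ and $s\pm it$. For $\wp^2$ this follows from the identity
\[
\wp(s)-\wp(t)=-\frac{\sigma(s+t)\,\sigma(s-t)}{\sigma(s)^2\sigma(t)^2}.
\]
Now $\lambda=-4\,\partial_s\partial_t\log(\phi(s)-\phi(t))$ at $s=\xi+i\eta$, $t=\xi-i\eta$. Hence $\lambda$ is a sum of functions of $\xi$, of $\eta$, of $\xi+\eta$ and of $\xi-\eta$. By \eqref{cauchy} we have $\Delta B^{[1]}=2\lambda_{\xi\eta}$, and so $(\partial_\xi^4-\partial_\eta^4)B^{[1]}=0$. Since $B=O(\eta^3)$, only exponents congruent to $3$ modulo $4$ occur in $B^{[1]}$. In particular,
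\begin{equation}\label{gaps}
B_9^{[1]}=B_{13}^{[1]}=0 .
\end{equation}

Second, $\partial_\xi$ maps $\phi'^{\,r}\C(z)$ into $\phi'^{\,r+1}\C(z)$. Thus $\phi(\xi\pm i\eta)$ is a power series in $\phi'\eta$ over $\C(z)$. Since $U$ is rational, it follows that $w_j\in\phi'^{\,j+2}\C(z)[E]$. As $f$ has a triple root, $\phi'^{\,r}\C(z)$ contains a nonzero constant only if $4$ divides $r$. Hence
\[
w_{-5}=w_{-4}=w_{-3}=w_{-1}=0 .
\]
The equations $R_{-3}=R_{-2}=R_{-1}=0$ now give $B_4=B_5=B_6=0$. By \eqref{rec} the function $w_4-w_2''/12$ does not depend on $\xi$. It lies in $\phi'^{\,6}\C(z)[E]$, so it is zero. We thus have
\[
w_2'=\tfrac32B_3,\qquad w_4=\tfrac18B_3',\qquad w_6'=\tfrac72B_7,\qquad A_4=-\tfrac14B_3',
\]
and $A_3=A_5=A_6=0$. Substitution in \eqref{Rj} gives $R_2=12B_9$ and
\begin{align*}
R_6&=\bigl(-\tfrac34+\tfrac54-\tfrac12\bigr)B_3B_3'+(14-14)w_0B_7+16w_{-2}B_9+20B_{13}\\
&=16w_{-2}B_9+20B_{13}.
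\end{align*}
Since $w_{-2}^{[1]}=1$, it follows from \eqref{gaps} that $R_2=12B_9^{[0]}$ and $R_6^{[1]}=16B_9^{[0]}$. If $R\ne0$, then by Proposition \ref{tool}(b) its lowest part is the single nonzero term $R_2^{[0]}\eta^2$. But then $R_6^{[1]}E\eta^6$ is nonzero too, and has the same weight. This contradiction shows that $R=0$.
\end{proof}

Propositions \ref{generic}(b) and \ref{four} prove Theorem \ref{rational}.

\subsection{Polynomial potentials}

\begin{proof}[Proof of Theorem \ref{polynomial}]
The listed potentials are integrable by Lemma \ref{classical} and Proposition \ref{quartic}. The latter also gives the assertion on the least degree.

Conversely, let $U$ be an integrable polynomial of degree $k\ge1$, and fix its adapted coordinates. Let $\mathcal P$ be the vector space of all polynomials $P$ on $Q$ for which the negative powers of $\eta$ in $\lambda P$ have constant coefficients. We note two properties.
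\begin{enumerate}
\item If $P\in\mathcal P$ has degree $j\ge1$, then its leading form is a constant multiple of $\phi'^{\,j}$. This is seen from the coefficient of $\eta^{-j-2}$.
\item An integrable polynomial of degree $j\ge1$ with such a leading form lies in $\mathcal P$. Indeed, its own adapted coordinates differ from $(\xi,\eta)$ by a common constant factor, so Proposition \ref{generic}(a) applies. In particular $U\in\mathcal P$.
\end{enumerate}
By Proposition \ref{generic}(b) and Lemma \ref{octic}, one of the following cases occurs.

\emph{Case 1: $\phi'$ is a binary quadratic.} It is the leading form of a linear form $v$, and all powers of $v$ lie in $\mathcal P$ by (2). By (1), the degree of any nonconstant element of $\mathcal P$ can be lowered by subtracting a multiple of a power of $v$. Hence $U$ is a polynomial in $v$.

\emph{Case 2: $\phi'^{\,2}$ is a binary quartic which is not a square.} By (1), all elements of $\mathcal P$ have even degree. Choose $S$ so that $e_1$ has the leading form $\phi'^{\,2}$. Then $h_j$ has degree $2j$ and leading form $\phi'^{\,2j}$, so it lies in $\mathcal P$. Successive subtraction shows that $U$ is a linear combination of the $h_j$.

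\emph{Case 3: $k=4$, and $f$ has the multiplicities $(3,3,2)$ or $(5,3)$.} Then $f$ is a quadratic with a double root times the cube of a quadratic with distinct roots. Hence it is the leading form of some $U_{a,b}$, and $U_{a,b}\in\mathcal P$ by (2). By (1), the degrees of the elements of $\mathcal P$ are divisible by four. The difference $U-U_{a,b}$ has degree less than four, so it is constant.

If $U$ is real, the roots of $f$, with their multiplicities, are invariant under conjugation. Each of the binary forms used above is then proportional to a real one.
\end{proof}

\begin{remark}
Theorem \ref{rational} bounds the degree of the integral, but does not list the non-polynomial potentials for which a quartic integral exists. The method gives no information for degree $k\le0$, nor about transcendental first integrals.
\end{remark}

\appendix
\section{Periods and first integrals}

In this section we prove Proposition \ref{tool}. Let $n\ge3$ and $\bar e\in\C$. We consider the affine curves
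\[
\Gamma_c:\quad\nu^2=s^{-n}+\bar e\,s^{-2}-c,\qquad s\ne0,
\]
for those $c\ne0$ for which the right-hand side has simple zeros. They are the complex trajectories of the reduced system for a multiple of the potential $(x_3-x_1)^{n-2}$, which is invariant under parabolic rotations. A differential on $\Gamma_c$ is called exact if all its periods vanish.

\begin{lemma}\label{periods}
{\em (a)} The differential $ds/\nu$ is not exact.

\noindent{\em (b)} Let $r(s)$ be a Laurent polynomial without constant term whose exponents exceed $-n$. Assume that, for infinitely many $c$, the differential $r\,ds/\nu$ is the sum of an exact one and a constant multiple of $ds/\nu$. Then $r$ is a polynomial. If moreover $\bar e\ne0$ and $r\ne0$, then $n=6$ and $r$ is a multiple of $s^2$.
\end{lemma}

\begin{proof}
Let $g$ be a Laurent polynomial with exponents greater than $-n$, and let $g\,ds/\nu$ be exact. Its primitive is a rational function without poles on $\Gamma_c$, and can be taken odd in $\nu$. Thus it equals $\nu P$ for a Laurent polynomial $P(s)$. With primes denoting $d/ds$, this means
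\[
g=\mathcal TP-cP',\qquad\mathcal Ts^j=\bigl(j-\tfrac n2\bigr)s^{j-n-1}+\bar e\,(j-1)s^{j-3}.
\]
Comparison of lowest terms shows that $P\in s^2\C[s]$. If $P\ne0$, then $g$ has the same highest term as $-cP'$, and this term has positive degree. This proves (a).

For (b), let the subscripts $\pm$ denote the parts with positive and negative exponents. Define an operator $\mathcal N$ on $s^2\C[s]$ by $(\mathcal NP)'=(\mathcal TP)_+$. It lowers degrees. Define $P_0\in s^2\C[s]$ by $P_0'=r_+$, and put $P_i=\mathcal N^iP_0$. The positive part of the equation $r-\text{const}=\mathcal TP-cP'$ gives $P=-\sum_ic^{-i-1}P_i$. Its negative part then reads
\[
r_-=-\sum_ic^{-i-1}(\mathcal TP_i)_- .
\]
This holds for infinitely many $c$. Hence $r_-=0$, and $\mathcal TP_i=P_{i+1}'+\text{const}$ for all $i$.

Now let $\bar e\ne0$ and $r\ne0$. Then $\mathcal T$ lowers the highest exponent of a nonzero element of $s^2\C[s]$ by exactly three. So the last nonzero $P_l$ has degree three, and we may assume that $P_l=s^3+\beta s^2$. The function
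\[
\mathcal TP_l=2\bar e+\bigl(3-\tfrac n2\bigr)s^{2-n}+\beta\bigl(2-\tfrac n2\bigr)s^{1-n}+\beta\bar e\,s^{-1}
\]
is constant only for $n=6$ and $\beta=0$. If $l\ge1$, then $P_{l-1}$ has degree five. Its highest term contributes a nonzero multiple of $s^{-2}$ to $\mathcal TP_{l-1}$, and no other term can cancel it. Hence $l=0$, and $r$ is a multiple of $s^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tool}]
Assume that $R\ne0$. We carry out the same argument twice, first with $h=0$ to prove (a), and then with $h=k$ to prove (b). Substitute
\[
\eta=\tau^2s,\qquad p=\tau^{-n}\rho,\qquad p_\eta=\tau^{-n}\nu,\qquad E=\tau^{-2h}e,\qquad K=\tau^{n\delta}G .
\]
By \eqref{lambda}, \eqref{level} and the assumptions on $G$,
\begin{equation}\label{scaled}
\rho^2+\nu^2=s^{-n}+\bar e\,s^{-2}+O(\tau),\qquad K=\rho^\delta+O(\tau),
\end{equation}
where $\bar e=0$ for $h=0$ and $\bar e=e$ for $h=k$. The remainders are holomorphic. Where $s\rho\nu\ne0$, these equations determine $\rho$ and $\nu$ locally as functions of $\xi,K,e,s,\tau$.

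Let $m$ be the least value of $j-hl$ with $R_j^{[l]}\ne0$, and put
\[
r=\frac12\sum_{j-hl=m}R_j^{[l]}(\xi)\,e^ls^j,\qquad N=n\delta+2m .
\]
Then $N>0$. For $h=0$ this follows from $m>-n$. For $h=k$, part (a) is available and gives $m>-k\delta/2$. Along trajectories $e$ is constant, and
\begin{equation}\label{slow}
\frac{d\xi}{ds}=\tau^2\frac\rho\nu,\qquad\frac{dK}{ds}=\tau^{N+2}\frac\rho\nu\bigl(r+O(\tau)\bigr).
\end{equation}

We work near a generic value of $(\xi,K,e)$. Fix a point $(s_0,\nu_0)$ with $\nu_0\neq0$ on the curve $\Gamma_c$, $c=\rho^2$. Choose finitely many loops $\gamma$ based at this point, which avoid $\nu=0$ and generate the homology of the curve. For small $\tau$, continuation of the solutions of \eqref{slow} along $\gamma$ defines a return map of the section $s=s_0$. It fixes $e$ and $\tau$, and is given by
\begin{equation}\label{return}
\xi\mapsto\xi+\tau^2\rho\,a_\gamma+O(\tau^3),\qquad K\mapsto K+\tau^{N+2}\rho\,b_\gamma+O(\tau^{N+3}),
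\end{equation}
where $a_\gamma=\oint_\gamma ds/\nu$ and $b_\gamma=\oint_\gamma r\,ds/\nu$.

Let $I$ be an additional rational integral. For $s=s_0$ and $\tau\ne0$, the variables $(\xi,K,e,\tau)$ are local coordinates on $TQ$, and the components of $x$ and $\dot x$ have at most poles at $\tau=0$. Thus, near a generic $(\xi,K,e)$, we have a Laurent series
\[
I=\sum_{i\ge i_0}I_i(\xi,K,e)\,\tau^i ,
\]
which is invariant under the maps \eqref{return}. If all $I_i$ depended on $e$ only, then $I$ would be a function of $\eta$ and $E$. Being an integral, it would be a function of $E$, which is excluded. We subtract the initial terms that depend on $e$ only, and divide by a power of $\tau$. This preserves the invariance. So we may assume that $i_0=0$ and $(\partial_\xi I_0,\partial_KI_0)\ne0$.

Suppose that $\partial_\xi I_i\ne0$ for some $i<N$, and take the least such $i$. Invariance at order $\tau^{i+2}$ gives $a_\gamma\,\partial_\xi I_i=0$ for all $\gamma$, contrary to Lemma \ref{periods}(a). Hence $I_0,\dots,I_{N-1}$ do not depend on $\xi$, and $\partial_KI_0\ne0$. Invariance at order $\tau^{N+2}$ now gives
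\[
a_\gamma\,\partial_\xi I_N+b_\gamma\,\partial_KI_0=0\qquad\text{for all }\gamma .
\]
Therefore $(r+\partial_\xi I_N/\partial_KI_0)\,ds/\nu$ is exact for all $(\xi,K,e)$ in an open set. Since $r$ does not depend on $K$, we may fix generic $\xi$ and $e$ and apply Lemma \ref{periods}(b). For $h=0$ it shows that $m>0$, which is (a). For $h=k$ it shows that $n=6$ and that $r$ is a multiple of $s^2$, which is (b).
\end{proof}

\end{document}
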